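\documentclass[reqno, 11pt]{amsart}

\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\defeq}{:=}

\title{A short proof of local energy decay for Lipschitz wavespeeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Shapiro's logarithmic local energy decay for waves on $\R^n$, $n \ge 2$, whose speed is Lipschitz and equal to one outside a compact set. The proof rests on two multiplier identities, one in time and one at a fixed real frequency. It uses no resolvent, at high or low energy, and is the same in every dimension.
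\end{abstract}

\maketitle

\section{Introduction} \label{s:intro}

\noindent This note concerns the long time behavior of solutions to
\begin{equation} \label{e:wave}
\begin{cases}
\partial_t^2 u - c^2(x) \Delta u = 0, & (x,t) \in \R^n \times (0,\infty), \\
(u, \partial_t u)|_{t=0} = (u_0, u_1),
\end{cases}
\end{equation}
in dimension $n \ge 2$. Our aim is an elementary proof of the following result of Shapiro.

\begin{theorem}[{\cite[Theorem 1]{sh18}}] \label{t:brief}
Let the wavespeed satisfy
\begin{equation} \label{e:c}
c > 0, \qquad c,\ c^{-1},\ |\nabla c| \in L^\infty(\R^n), \qquad c = 1 \text{ outside a compact set}.
\end{equation}
Given $R_1, R_2 > 0$, there is $C > 0$ with the following property. If $u_0 \in H^2(\R^n)$ and $u_1 \in H^1(\R^n)$ are supported in the ball $B(0,R_1)$, then
\begin{equation*}
\left( \int_{B(0,R_2)} |\nabla u|^2 + c^{-2} |\partial_t u|^2 \, dx \right)^{\frac12} \le \frac{C}{\log(2+t)} \big( \|\nabla u_0\|_{H^1} + \|u_1\|_{H^1} \big), \qquad t \ge 0.
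\end{equation*}
\end{theorem}

This is the case $k = 1$ of the main theorem of \cite{sh18}, which gives the rate $(\log(2+t))^{-k}$ for more regular data. We restate that result as Theorem \ref{t:decay} below and prove it in full.

Logarithmic decay goes back to Burq \cite{bu98}, who treated smooth coefficients outside an obstacle. The proof in \cite{sh18} starts from the semiclassical resolvent bounds of \cite{da14, sh19}. It continues the cutoff resolvent meromorphically, excludes real poles, finds a pole-free region below the real axis, expands the resolvent at zero, and deforms the contour in Stone's formula. Jayasinghe, Morgan, Shapiro and Yang \cite{jmsy} have since handled short range wavespeeds, which we do not consider. In place of the continuation they prove H\"older regularity of the limiting resolvent, using a Carleman estimate, a bound on the square of the resolvent, and a low energy expansion. See also \cite{cdmy} for the low energy analysis in dimension two.

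We need none of this information about the resolvent. Let $E$ be the total energy and $E_R(t)$ the energy in a large ball $B(0,R)$. Our first estimate (Proposition \ref{p:morawetz}) is
\begin{equation} \label{e:intro1}
t E_R(t) \lesssim E + \int_0^t \int_{B(0,R)} |x| \, |\partial_s u|^2 \, dx \, ds.
\end{equation}
The second (Lemma \ref{l:carleman}) is
\begin{equation} \label{e:intro2}
\int_{B(0,R)} |x| \, |v|^2 \, dx \lesssim \lambda^{-4} e^{C\lambda} \|(\Delta + \lambda^2 c^{-2}) v\|_{L^2} \|v\|_{H^1}, \qquad \lambda > 0, \quad v \in H^2(\R^n).
\end{equation}
By Plancherel's theorem, \eqref{e:intro2} shows that the frequencies between $e^{-X}$ and $X$ contribute $O(e^{CX})$ to the right side of \eqref{e:intro1}. The other frequencies contribute $O(t X^{-2k})$, by conservation of energy. Taking $X$ to be a small multiple of $\log t$ gives the theorem.

Three features keep the argument short. First, \eqref{e:intro1} converts a bound on a time integral into a bound at a fixed time, so no regularity in $\lambda$ is required. Second, the factor $|x|$ in \eqref{e:intro1} is exactly the loss at the origin that the Carleman estimate suffers in dimension two. Earlier proofs remove this loss by gluing two estimates \cite{sh19} or by the Mellin transform \cite{ob23}; here it can be left in place. Third, any power of $\lambda^{-1}$ is acceptable in \eqref{e:intro2}. Hence one explicit weight serves for all $\lambda > 0$ and all $n \ge 2$, and no expansion at zero is needed.

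The ingredients have the following sources. The identity behind \eqref{e:intro1} is due to Morawetz \cite{mo61}. Char\~ao and Ikehata \cite{chik20} applied it to \eqref{e:wave} and estimated the error term by Gronwall's inequality, which gives algebraic decay when $\nabla c$ is small. The proof of \eqref{e:intro2} follows Datchev's spherical energy method \cite{da14}, with a weight that is quadratic at the origin as in \cite{sh19, ob23}. Its phase is defined by a differential equation, an idea of Datchev and de Hoop \cite{dadh16} that is also used in \cite{jmsy}. The passage from \eqref{e:intro2} to a time integral is a form of Kato smoothing \cite{ka66}, carried out as in \cite{buzw04}. Closest in overall plan is the work of Moschidis \cite{mo16} on smooth spacetimes with $n \ge 3$. Building on \cite{rota15}, it derives logarithmic decay from integrated decay at bounded frequency, the $r^p$ method, and interpolation in frequency. A splitting into three frequency ranges, with both ends controlled by energy conservation, appears for water waves in \cite{mot26}. What we contribute is the pairing of \eqref{e:intro1} with \eqref{e:intro2}, and the choice of weights that gives \eqref{e:intro2} by a single computation.

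Section \ref{s:statement} states the general theorem, and Section \ref{s:prelim} fixes notation and records standard facts. We prove \eqref{e:intro1} in Section \ref{s:morawetz}. Sections \ref{s:ends} and \ref{s:middle} estimate its right side in the three frequency ranges, and Section \ref{s:proof} concludes. An appendix checks that the generator is self-adjoint.

\section{Statement of the decay estimate} \label{s:statement}

\noindent We use the framework of \cite{sh18}. Put $\rho \defeq c^{-2}$ and $L^2_c \defeq L^2(\R^n, \rho \, dx)$. For $\Omega \subseteq \R^n$ open, $\dot H^1(\Omega)$ is the completion of $C_0^\infty(\Omega)$ in the norm $\|\nabla \varphi\|_{L^2}$. The energy space and its subspace of localized data are
\begin{equation*}
H \defeq \dot H^1(\R^n) \oplus L^2_c, \qquad H_R \defeq \{ (u_0,u_1) \in H : u_0 \in \dot H^1(B(0,R)), \ \supp u_1 \subseteq B(0,R) \}.
\end{equation*}
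With $L \defeq -c^2 \Delta$, the operator
\begin{equation*}
B \defeq \begin{bmatrix} 0 & iI \\ -iL & 0 \end{bmatrix}, \qquad D(B) \defeq \{ (u_0,u_1) \in H : \Delta u_0 \in L^2(\R^n), \ u_1 \in H^1(\R^n) \},
\end{equation*}
is self-adjoint on $H$ (Appendix \ref{s:appendix}). The solution of \eqref{e:wave} with data $f = (u_0,u_1)$, written as a system, is
\begin{equation*}
U(t) = (U_0(t), U_1(t)) \defeq e^{-itB} f.
\end{equation*}
We write $\|f\|_{D(B^k)} \defeq \|f\|_H + \|B^k f\|_H$.

\begin{theorem}[{\cite[Theorem 3]{sh18}}] \label{t:decay}
Assume $n \ge 2$ and \eqref{e:c}. For each integer $k \ge 1$ and $R_1, R_2 > 0$, there is $C > 0$ such that every $f \in D(B^k) \cap H_{R_1}$ obeys
\begin{equation} \label{e:decay}
\left( \int_{B(0,R_2)} |\nabla U_0(t)|^2 + |U_1(t)|^2 \, dx \right)^{\frac12} \le \frac{C}{(\log(2+t))^k} \|f\|_{D(B^k)}, \qquad t \ge 0.
\end{equation}
\end{theorem}

The data in Theorem \ref{t:brief} lie in $D(B) \cap H_{R_1}$, with $\|f\|_{D(B)}$ bounded by a constant times $\|\nabla u_0\|_{H^1} + \|u_1\|_{H^1}$. So Theorem \ref{t:brief} follows by taking $k=1$.

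\section{Preliminaries} \label{s:prelim}

\subsection{Notation}

Fix $R \ge \max\{1, R_1, R_2\}$ such that $\rho = 1$ for $|x| \ge R$, and set
\begin{equation*}
r \defeq |x|, \qquad m \defeq \tfrac{n-1}{2}, \qquad \kappa \defeq \|\nabla \rho\|_{L^\infty}.
\end{equation*}
An unlabeled norm is that of $L^2(\R^n)$. Constants called $C$, or implied by $\lesssim$, depend only on $n$, $c$, $R$ and $k$. The inner integral in \eqref{e:intro1} is $\|GU(s)\|^2$, where
\begin{equation*}
G : H \to L^2(\R^n), \qquad G(v_0,v_1) \defeq r^{1/2} \mathbf{1}_{B(0,R)} v_1.
\end{equation*}

\subsection{Regularity and support of the solution} \label{s:support}

Let $f \in D(B) \cap H_R$. By Poincar\'e's inequality, $u_0$ is an $H^1$ function that vanishes outside $B(0,R)$. Put $u(t) \defeq u_0 + \int_0^t U_1(s) \, ds$, so that $\nabla u = \nabla U_0$ and $u_t = U_1$. Since $U \in C(\R; D(B)) \cap C^1(\R;H)$, we have
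\begin{equation*}
u \in C(\R; H^2) \cap C^1(\R; H^1) \cap C^2(\R; L^2), \qquad \rho u_{tt} = \Delta u.
\end{equation*}
This is enough regularity for the integrations by parts below. Define
\begin{equation*}
e \defeq |\nabla u|^2 + \rho |u_t|^2, \qquad E \defeq \int e \, dx = \|f\|_H^2, \qquad E_R(t) \defeq \int_{B(0,R)} e \, dx.
\end{equation*}

We recall the usual proof of finite speed of propagation. Let $\phi$ be smooth and nondecreasing, zero on $(-\infty,R]$, positive on $(R,\infty)$, and constant near $+\infty$. For $t \ge 0$ we have $\rho = 1$ on the support of $\phi(r-t)$, so
\begin{equation*}
\frac{d}{dt} \int \phi(r-t) e \, dx = - \int \phi'(r-t) \big( e + 2 \real \overline{u_t} \, \partial_r u \big) dx \le 0.
\end{equation*}
The integral on the left vanishes at $t = 0$, and hence for all $t \ge 0$. Therefore
\begin{equation} \label{e:support}
u(x,t) = 0 \quad \text{for } r > R + t, \ t \ge 0.
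\end{equation}

\subsection{The second component}

If $V = (v_0,v_1) \in D(B^2)$, then $BV = (iv_1, -iLv_0) \in D(B)$. Thus $v_1 \in H^2(\R^n)$, and the second component of $B^2 V$ is $Lv_1$. It follows that, for $\mu \in \R$,
\begin{equation} \label{e:second}
\|v_1\| \lesssim \|V\|_H, \qquad \|\nabla v_1\| \le \|BV\|_H, \qquad \|(\Delta + \mu^2 \rho) v_1\| \lesssim \|(B^2 - \mu^2) V\|_H.
\end{equation}

\section{Morawetz estimate} \label{s:morawetz}

\noindent Here we prove \eqref{e:intro1}. This is the only step that uses the support of the data.

\begin{proposition} \label{p:morawetz}
If $f \in D(B) \cap H_R$ and $t \ge 0$, then
\begin{equation} \label{e:morawetz}
t E_R(t) \lesssim \|f\|_H^2 + \int_0^t \|G e^{-isB} f\|^2 \, ds.
\end{equation}
\end{proposition}

\begin{proof}
Let $Au \defeq x \cdot \nabla u + m u$ and $M(t) \defeq 2 \real \int \rho \, \overline{u_t} \, Au \, dx$. Since $u$ has compact support in $x$, we may integrate by parts:
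\begin{equation} \label{e:Mprime}
\begin{split}
M'(t) &= 2 \real \int \Delta \overline{u} \, Au + \rho \, \overline{u_t} \, A u_t \, dx \\
&= (n - 2 - 2m) \|\nabla u\|^2 + \int \big( (2m - n) \rho - x \cdot \nabla \rho \big) |u_t|^2 \, dx \\
&\le -E + \kappa \|GU(t)\|^2.
\end{split}
\end{equation}

To bound $M$ itself, let $v \in C_0^\infty(\R^n)$. Expanding the square and using $\operatorname{div}(x/r) = 2m/r$ gives
\begin{equation*}
\int r^{-1} |Av|^2 \, dx = \int r |\partial_r v|^2 - m^2 r^{-1} |v|^2 \, dx \le \int r |\nabla v|^2 \, dx.
\end{equation*}
By density and Fatou's lemma, the inequality between the outer terms holds for $v = u(t)$. Since $2\rho |u_t| |Au| \le r \rho^2 |u_t|^2 + r^{-1} |Au|^2$, and $\rho^2 = \rho$ for $r \ge R$, we get
\begin{equation*}
|M(t)| \le \int r \big( \rho^2 |u_t|^2 + |\nabla u|^2 \big) dx \le \int r e \, dx + R \|\rho\|_{L^\infty} E.
\end{equation*}
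By \eqref{e:support}, $\int r e \, dx \le R E_R(t) + (R+t)(E - E_R(t))$. So with $C_0 \defeq R(1 + \|\rho\|_{L^\infty})$,
\begin{equation*}
|M(t)| \le tE - tE_R(t) + C_0 E, \qquad t \ge 0.
\end{equation*}
Now integrate \eqref{e:Mprime} from $0$ to $t$:
\begin{equation*}
tE \le M(0) - M(t) + \kappa \int_0^t \|GU(s)\|^2 ds \le tE - tE_R(t) + 2C_0 E + \kappa \int_0^t \|GU(s)\|^2 ds.
\end{equation*}
Canceling $tE$ gives \eqref{e:morawetz}.
\end{proof}

\section{Estimate at low and high energy} \label{s:ends}

\noindent For $X \ge 1$, let $\Pi$ be the spectral projection of $B$ onto
\begin{equation*}
\Sigma \defeq \{ \sigma \in \R : e^{-X} \le |\sigma| \le X \}.
\end{equation*}
The frequencies outside $\Sigma$ can be estimated without using any dispersion.

\begin{proposition} \label{p:ends}
If $f \in D(B^k)$, $X \ge 1$ and $t \in \R$, then
\begin{equation*}
\|G e^{-itB} (I - \Pi) f\|^2 \lesssim X^{-2k} \|f\|^2_{D(B^k)}.
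\end{equation*}
\end{proposition}

\begin{proof}
Write $e^{-itB}(I - \Pi) f = V + V^\sharp$, where $V = (v_0,v_1)$ has spectrum in $\{|\sigma| < e^{-X}\}$ and $V^\sharp$ has spectrum in $\{|\sigma| > X\}$. By the spectral theorem,
\begin{equation*}
\|GV^\sharp\| \lesssim \|V^\sharp\|_H \le X^{-k} \|B^k f\|_H.
\end{equation*}
By the fundamental theorem of calculus, the integral of $|v_1|^2$ over any hyperplane $x_1 = \text{const}$ is at most $2 \|v_1\| \|\nabla v_1\|$. Integrating over $|x_1| < R$ and using \eqref{e:second},
\begin{equation*}
\|GV\|^2 \lesssim \|v_1\| \|\nabla v_1\| \lesssim \|V\|_H \|BV\|_H \le e^{-X} \|f\|_H^2 \lesssim X^{-2k} \|f\|_H^2. \qedhere
\end{equation*}
\end{proof}

\section{Estimate at intermediate energy} \label{s:middle}

\noindent For the frequencies in $\Sigma$ we prove a bound that is global in time.

\begin{proposition} \label{p:middle}
There is $C_1 > 0$ such that, for all $f \in H$ and $X \ge 1$,
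\begin{equation*}
\int_0^\infty \|G e^{-itB} \Pi f\|^2 \, dt \lesssim e^{C_1 X} \|f\|_H^2.
\end{equation*}
\end{proposition}

We deduce it from the following Carleman estimate.

\begin{lemma} \label{l:carleman}
For all $\lambda > 0$ and $v \in H^2(\R^n)$,
\begin{equation} \label{e:carleman}
\int_{B(0,R)} r |v|^2 \, dx \lesssim \lambda^{-4} e^{C\lambda} \|(\Delta + \lambda^2 \rho) v\| \, \|v\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $v \in C_0^\infty(\R^n)$. Put $h \defeq (\Delta + \lambda^2 \rho) v$, and let primes denote $\partial_r$.

\smallskip
\noindent\emph{The weights.} Set $K \defeq 1 + \kappa R$, $b \defeq R\sqrt{1 + 4K}$, $a \defeq b + \lambda^{-1}$, and
\begin{equation*}
w(r) \defeq \frac{r^2}{a^2 + r^2}, \qquad
\psi(r) \defeq \begin{cases} K, & 0 \le r \le R, \\ \frac14 (b^2 r^{-2} - 1), & R \le r \le b, \\ 0, & r \ge b. \end{cases}
\end{equation*}
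The function $\psi$ is Lipschitz and independent of $\lambda$, and $0 \le \psi \le K$. We have $w' = 2a^2 r (a^2 + r^2)^{-2}$, and we claim that, almost everywhere on each ray from the origin,
\begin{equation} \label{e:weights}
(r^{-2} w)' = -a^{-2} w', \qquad (w(\psi + \rho))' \ge \tfrac12 w'.
\end{equation}
The identity is immediate, since $r^{-2} w = (a^2 + r^2)^{-1}$. For $r < R$ we have $w \le r w'$, because $r < a$, and so $(w(\psi + \rho))' \ge (K - \kappa R) w' = w'$. For $r > R$ we have $\rho = 1$, so we need only $(w\psi)' \ge -\frac12 w'$. This is trivial for $r > b$. For $R < r < b$, the identity gives $(w\psi)' = -\frac14 (b^2 a^{-2} + 1) w' \ge -\frac12 w'$.

Next, let $g \in C^2[0,\infty)$ solve $g'' = \lambda^2 \psi g$, with $g = 1$ for $r \ge b$. Equivalently,
\begin{equation*}
g(r) = 1 + \lambda^2 \int_r^\infty (s - r) \psi(s) g(s) \, ds.
\end{equation*}
Iterating this equation expresses $g$ as a series of nonnegative terms, the $j$th of which is at most $(K \lambda^2 (b-r)_+^2)^j/(2j)!$. Since $g' = -\lambda^2 \int_r^\infty \psi g \, ds$, it follows that
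\begin{equation} \label{e:g}
1 \le g \le e^{C\lambda}, \qquad 0 \le -g' \lesssim e^{C\lambda}.
\end{equation}

\smallskip
\noindent\emph{The identity.} In polar coordinates,
\begin{equation*}
r^m \Delta r^{-m} = \partial_r^2 - r^{-2} \Lambda, \qquad \Lambda \defeq -\Delta_{\Sph^{n-1}} + m(m-1) \ge -\tfrac14.
\end{equation*}
Therefore $z \defeq r^m v/g$ satisfies
\begin{equation} \label{e:z}
z'' + \lambda^2 (\psi + \rho) z - r^{-2} \Lambda z = r^m g^{-1} h - 2 g^{-1} g' z'.
\end{equation}
Write $\langle \cdot, \cdot \rangle_{\Sph}$ and $\|\cdot\|_{\Sph}$ for the inner product and norm of $L^2(\Sph^{n-1})$, and define
\begin{equation*}
F(r) \defeq w \|z'\|_{\Sph}^2 + \lambda^2 \langle w(\psi + \rho) z, z \rangle_{\Sph} - r^{-2} w \langle \Lambda z, z \rangle_{\Sph}.
\end{equation*}
This function is locally Lipschitz on $(0,\infty)$ and vanishes for large $r$. As $r \to 0$ we have $z, \Lambda z = O(r^m)$, $z' = O(r^{m-1})$ and $w = O(r^2)$, so $F = O(r^{2m}) \to 0$. By \eqref{e:z} and the identity in \eqref{e:weights},
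\begin{equation*}
F' = (w' - 4 w g^{-1} g') \|z'\|_{\Sph}^2 + \lambda^2 \langle (w(\psi + \rho))' z, z \rangle_{\Sph} + a^{-2} w' \langle \Lambda z, z \rangle_{\Sph} + 2 \real \langle r^m g^{-1} h, w z' \rangle_{\Sph}.
\end{equation*}
The first term is nonnegative, as $g' \le 0$. The second is at least $\frac12 \lambda^2 w' \|z\|_{\Sph}^2$, by \eqref{e:weights}. The third is at least $-\frac14 \lambda^2 w' \|z\|_{\Sph}^2$, as $a^{-1} \le \lambda$. Integrating over $(0,\infty)$ and using $g \ge 1$, we obtain
\begin{equation} \label{e:integrated}
\frac{\lambda^2}{4} \int_0^\infty w' \|z\|_{\Sph}^2 \, dr \le 2 \int_0^\infty \|r^m h\|_{\Sph} \|w z'\|_{\Sph} \, dr.
\end{equation}

It remains to return to $v$, noting that $r^{2m} dr \, d\omega = dx$. For $r < R$ we have $w' \ge r/(2a^2)$. For all $r$ we have $w \le 1$ and $w/r \le 1$, whence $|w z'| \le r^m \big( |\nabla v| + (m + |g'|) |v| \big)$. So \eqref{e:integrated}, \eqref{e:g} and the Cauchy--Schwarz inequality give
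\begin{equation*}
\int_{B(0,R)} r |v|^2 \, dx \lesssim a^2 \lambda^{-2} e^{C\lambda} \|h\| \, \|v\|_{H^1}.
\end{equation*}
Because $a^2 \lambda^{-2} = \lambda^{-4} (1 + b\lambda)^2$, this proves \eqref{e:carleman}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:middle}]
Let $V = (v_0,v_1)$ belong to the range of $\Pi$. Given $\lambda \in \R$, choose $\mu \in \Sigma$ nearest to $\lambda$. For $\sigma \in \Sigma$ we have $|\sigma - \mu| \le 2|\sigma - \lambda|$, and so $|\sigma^2 - \mu^2| \le 4X |\sigma - \lambda|$. By \eqref{e:second} and the spectral theorem,
\begin{equation*}
\|(\Delta + \mu^2 \rho) v_1\| \lesssim X \|(B - \lambda) V\|_H, \qquad \|v_1\|_{H^1} \lesssim X \|V\|_H.
\end{equation*}
We apply Lemma \ref{l:carleman} to $v_1$ at the frequency $|\mu| \in [e^{-X}, X]$, and find $C_1 > 0$ such that
\begin{equation} \label{e:stationary}
\|GV\|^2 \lesssim e^{C_1 X} \|(B - \lambda) V\|_H \|V\|_H, \qquad \lambda \in \R, \quad V \in \Pi H.
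\end{equation}

Fix $\theta \in C_0^\infty(\R)$ equal to one on $[0,1]$. For $T > 0$, put $W(t) \defeq \theta(t/T) e^{-itB} \Pi f$, so that
\begin{equation*}
(B - i\partial_t) W = -i T^{-1} \theta'(t/T) e^{-itB} \Pi f.
\end{equation*}
The Fourier transform $\widehat W(\lambda) = \int e^{i\lambda t} W(t) \, dt$ takes values in $\Pi H$, and $(B - \lambda) \widehat W$ is the transform of $(B - i\partial_t) W$. Apply \eqref{e:stationary} to $V = \widehat W(\lambda)$ and integrate in $\lambda$. By Cauchy--Schwarz and Plancherel,
\begin{equation*}
\begin{split}
\int_0^T \|G e^{-itB} \Pi f\|^2 \, dt \le \int_\R \|GW\|^2 \, dt &\lesssim e^{C_1 X} \|(B - i\partial_t) W\|_{L^2(\R;H)} \|W\|_{L^2(\R;H)} \\
&\lesssim e^{C_1 X} \, T^{-1/2} \|f\|_H \cdot T^{1/2} \|f\|_H.
\end{split}
\end{equation*}
Now let $T \to \infty$.
\end{proof}

\section{Proof of the decay estimate} \label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:decay}]
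The square of the left side of \eqref{e:decay} is $\lesssim E_R(t)$. On the right side of \eqref{e:morawetz}, write $f = \Pi f + (I - \Pi) f$ and apply Propositions \ref{p:middle} and \ref{p:ends}. This gives
\begin{equation*}
E_R(t) \lesssim \big( t^{-1} e^{C_1 X} + X^{-2k} \big) \|f\|_{D(B^k)}^2, \qquad t > 0, \quad X \ge 1.
\end{equation*}
For $t \ge e^{2C_1}$, take $X = (2C_1)^{-1} \log t$. The factor in parentheses is then
\begin{equation*}
t^{-1/2} + (2C_1)^{2k} (\log t)^{-2k} \lesssim (\log(2+t))^{-2k}.
\end{equation*}
For $0 \le t \le e^{2C_1}$, the bound \eqref{e:decay} follows from $E_R(t) \le \|f\|_H^2$.
\end{proof}

\appendix

\section{Self-adjointness of the generator} \label{s:appendix}

\noindent We include the standard argument. The form $\|\nabla v\|^2$, with domain $H^1(\R^n)$, is closed in $L^2_c$. Its self-adjoint operator is $L$, with domain $\{ v \in H^1 : \Delta v \in L^2 \} = H^2(\R^n)$. Thus $P \defeq L^{1/2}$ has domain $H^1(\R^n)$, and $\|Pv\|_{L^2_c} = \|\nabla v\|$. Being injective and self-adjoint, $P$ has dense range, so it extends to a unitary map $J : \dot H^1(\R^n) \to L^2_c$.

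For $v_0 \in \dot H^1(\R^n)$ and $\varphi \in H^1(\R^n)$ we have $\langle J v_0, P\varphi \rangle_{L^2_c} = \langle \nabla v_0, \nabla \varphi \rangle_{L^2}$. Hence $Jv_0 \in D(P)$ exactly when $\Delta v_0 \in L^2$, and in that case $PJv_0 = Lv_0$. So $J \oplus I$ carries $B$ to the operator
\begin{equation*}
\begin{bmatrix} 0 & iP \\ -iP & 0 \end{bmatrix} \quad \text{with domain } D(P) \oplus D(P).
\end{equation*}
A constant unitary change of basis turns this into $P \oplus (-P)$, which is self-adjoint.

\end{document}
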